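\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\3}{\mathfrak{3}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1. #2.}}

\title[$\Phi^4$ beyond small coupling]{Multi-index Based Solutions to the $\Phi^4$ Equation Beyond Small Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

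\begin{abstract}
We solve the space-time periodic $\Phi^4$ equation in the full subcritical regime for every defocusing coupling constant and every multi-index model. The theorem of Broux, Otto and Steele requires the coupling to be small and the model to be a limit of smooth ones. At small defocusing coupling we prove uniqueness among all solutions, whatever their size. At large coupling uniqueness is false. There the solutions form a compact set, and for a generic additional forcing their number is finite and odd. The proof eliminates the small scales by a finite-dimensional scheme, which leaves a compact analytic fixed-point problem on a classical H\"older space.
\end{abstract}

\maketitle

\begin{center}\small\textbf{MSC 2020}: 60H17, 60L30, 47H11.\end{center}

\tableofcontents

\section{Introduction}

This paper concerns the renormalised equation
\begin{align}\label{eq}
Lu=P(\lambda u^3+\text{`$\infty u$'}+\xi),\qquad \fint u=0,
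\end{align}
on a space-time torus. Here $L=\partial_0-\sum_{i=1}^d\partial_i^2$, and $P$ subtracts the space-time average $\fint$. The forcing $\xi$ has parabolic regularity $\alpha-2$, with $\alpha$ anywhere in the singular subcritical range $(-1,0)$. We call the sign $\lambda<0$ defocusing.

\medskip
In regularity structures \cite{Hai14}, the meaning of \eqref{eq} is supplied by a model. Models indexed by multi-indices rather than trees were introduced in \cite{OSSW} and constructed in \cite{LOTT,BOT,GT}. They describe solutions only. The associated modelled distributions form a nonlinear space, which Picard iteration does not preserve. Broux, Otto and Steele \cite{BOS} nevertheless obtained a solution theory, through a robust formulation of \eqref{eq} and a continuity method. Their main theorem gives existence, uniqueness and Lipschitz dependence on the model under three restrictions:
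\begin{itemize}
\item $|\lambda|$ is small in terms of a bound $M$ on the model;
\item the model is a limit of smooth models with constant counterterms;
\item only solutions whose remainder is bounded by $M$ are considered.
\end{itemize}
To our knowledge this is still the best result on \eqref{eq}. A treatment of the Cauchy problem is announced in \cite{GT}.

\medskip
We remove the second restriction altogether, and the other two for the defocusing sign as far as is possible. Informally, Theorems~\ref{main} and~\ref{generic} say the following.

\begin{theorem*}
For every model there is $\lambda_0>0$ such that \eqref{eq} has a solution for all $\lambda\in(-\infty,\lambda_0]$. For $-\lambda_0\le\lambda\le0$ there is no other solution. For each $\lambda<0$ the solutions form a compact set. After a generic H\"older function is added to the right-hand side, their number is finite and odd, and each of them is a locally Lipschitz function of the model.
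\end{theorem*}

One would like well-posedness for all $\lambda\in\R$. Proposition~\ref{sharp} shows that the uniqueness half of this statement is false, both for large negative $\lambda$ and, without a bound on the solution, for every positive $\lambda$. We do not decide existence for $\lambda>\lambda_0$. Already for smooth time-independent data, this is a periodic relative of the forced superlinear elliptic problem in the Bahri--Lions conjecture; see \cite{MP}.

\medskip
Our main tool is a fixed-point formulation that does work for multi-indices. Its unknown is essentially a mollification of $u$. The small scales are recovered from this unknown by a grid scheme which uses only the given model. The scheme is a finite polynomial system, and Rouch\'e's theorem solves it.

\medskip
Several ingredients come from earlier work. The sequence of algebraic continuity, reconstruction, integration and three-point estimates is that of \cite{OSSW,BOS}. The scheme is in the spirit of Davie's construction for rough differential equations \cite{Dav}. Truncated kernels are used as in \cite{Hai14}, and effective equations for the large scales are central to \cite{Kup,Duc}. For the equation without $P$ and for tree-based models, large-field bounds are known from \cite{MW,CMW,CG}. We borrow the maximum principle for the mollified solution from \cite{MW,CMW}, and the rescaling to small noise from \cite{CG}. Those bounds are local and do not control the constant that $P$ introduces; they also do not provide existence. Topological existence arguments were used for the elliptic $\Phi^4$ equation in dimensions four and five in \cite{GH}. Generic finiteness by the Sard--Smale theorem follows the pattern of \cite{FT}. As in \cite{BOS}, everything is deterministic and the model is an input.

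\subsection*{Article Structure}
Section~\ref{s:main} gives the definitions and the main results. Section~\ref{s:strat} states two intermediate results: Theorem~\ref{small} on the small scales and Theorem~\ref{large} on large fields. The first is proved in Sections~\ref{s:stab} and~\ref{s:exist}, the second in Section~\ref{s:large}. Section~\ref{s:proof} deduces the main results, and Section~\ref{s:ex} contains the examples.

\section{Assumptions and Main Results}\label{s:main}

\subsection{The Model}

\textbf{Notation}.
We fix $d\ge1$, $\alpha\in(-1,0)$, a non-integer $\kappa>2$ and a torus size $\ell>0$, and set $\theta\coloneqq2(1+\alpha)$ and $D\coloneqq d+2$. Periodicity refers to the lattice $\ell^2\Z\times(\ell\Z)^d$. On $\R^{1+d}$ we use the metric $|x|=(x_0^2+(\sum_{i\ge1}x_i^2)^2)^{1/4}$ and the dilations $rx=(r^2x_0,rx_1,\dots,rx_d)$. The degree of $x^\n$ is $|\n|=2n_0+n_1+\dots+n_d$. For a Schwartz function $\phi$ we write
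\[
\phi_r=r^{-D}\phi(r^{-1}\cdot),\qquad \|\phi\|_{(p)}=\max_{|\n|\le p}\sup_x(1+|x|)^p|\partial^\n\phi(x)|.
\]
For non-integer $\eta>0$, $C^\eta$ is the parabolic H\"older space of periodic functions. Its norm is the supremum norm $\|\cdot\|$ plus the usual seminorm. We use the classical fact that $L\colon PC^{\eta+2}\to PC^{\eta}$ is an isomorphism (see e.g.\ \cite{Kry}), and denote the inverse by $L^{-1}$.

\medskip
\textbf{Multi-indices}.
A multi-index is a finitely supported map $\beta\colon\{\3\}\sqcup\N_0^{1+d}\to\N_0$. It labels the monomial $\z^\beta=\z_\3^{\beta(\3)}\prod_\n\z_\n^{\beta(\n)}$. Its homogeneity and its number of noises are
\[
|\beta|=\alpha+\theta\beta(\3)+\sum_\n\beta(\n)(|\n|-\alpha),\qquad
\nu(\beta)=1+2\beta(\3)-\sum_\n\beta(\n).
\]
The maps $|\cdot|-\alpha$ and $\nu-1$ are additive, and the first is positive on $\beta\neq0$. We call $\beta$ \emph{purely polynomial} if $\beta=\delta_\n$, \emph{cubic} if $\beta=\delta_\3+\delta_{\n_1}+\delta_{\n_2}+\delta_{\n_3}$, and \emph{noisy} if $\nu(\beta)\ge1$. These three kinds are the \emph{populated} multi-indices. Let $\cP$ be the finite set of populated $\beta$ with $|\beta|<\kappa$, and $\cP'=\{\beta\in\cP:\beta(\3)\ge1\}$. Then $\cP$ consists of $0$, the $\delta_\n$ with $|\n|<\kappa$, and $\cP'$.

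\medskip
The next definition combines Definition~1 and Assumption~1 of \cite{BOS}. We write $(\Gamma^*)^\gamma_\beta$ for the coefficient of $\z^\beta$ in $\Gamma^*\z^\gamma$.

\begin{definition}[Model]\label{d:model}
A model $Z=(\Pi,\Pi^-,\Gamma^*)$ consists of formal power series $\Pi_x=\sum_\beta\Pi_{x\beta}\z^\beta$ and $\Pi^-_x=\sum_\beta\Pi^-_{x\beta}\z^\beta$ with coefficients in $\mathcal S'(\R^{1+d})$, and of endomorphisms $\Gamma^*_{xy}$ of $\R[[\z_\3,\z_\n]]$, with the following properties.
\begin{enumerate}
\item $\Gamma^*_{xy}\Pi_y=\Pi_x$, $\Gamma^*_{xy}\Pi^-_y=\Pi^-_x$ and $\Gamma^*_{xy}\Gamma^*_{yz}=\Gamma^*_{xz}$. Moreover\footnote{The inequality is printed the other way round in \cite{BOS}, but it is used there in this form.} $(\Gamma^*_{xy}-\mathrm{id})^\gamma_\beta=0$ unless $|\gamma|<|\beta|$.
\item $\Gamma^*_{xy}$ is multiplicative and fixes $1$ and $\z_\3$. The entry $(\Gamma^*_{xy})^\gamma_{\delta_\m}$ equals $\binom{\m}{\n}(y-x)^{\m-\n}$ if $\gamma=\delta_\n$, and vanishes if $\gamma$ is not purely polynomial.
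\item $\Pi_{x\delta_\n}=(\cdot-x)^\n$ and $\Pi^-_{x\delta_\n}=0$. For cubic $\beta$, $\Pi^-_{x\beta}$ is the coefficient of $\z^\beta$ in $\z_\3(\sum_\n\z_\n(\cdot-x)^\n)^3$.
\item If $\beta$ is not populated, then $\Pi_{x\beta}=\Pi^-_{x\beta}=0$, and $(\Gamma^*_{xy})^\gamma_\beta=0$ for all populated $\gamma$.
\item $L\Pi_{x\beta}-\Pi^-_{x\beta}$ is a polynomial of degree at most $|\beta|$. For every period $h$ we have $\Pi_{x+h}(\cdot+h)=\Pi_x$, $\Pi^-_{x+h}(\cdot+h)=\Pi^-_x$ and $\Gamma^*_{x+h\,y+h}=\Gamma^*_{xy}$.
\item There is a finite constant, the smallest of which is denoted by $\|Z\|$, such that for all $\beta,\gamma\in\cP$, all $x\ne y$ and $\|\phi\|_{(p)}\le1$,
\begin{align*}
|\Pi_{x\beta}*\phi_r(x)|&\le\|Z\|\,r^{|\beta|}&&(r>0),\\
|\Pi^-_{x\beta}*\phi_r(x)|&\le\|Z\|\,r^{|\beta|-2}&&(0<r\le\ell),\\
|(\Gamma^*_{xy})^\gamma_\beta|&\le\|Z\|\,|y-x|^{|\beta|-|\gamma|}.
\end{align*}
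\end{enumerate}
The distance $\|Z-\tilde Z\|$ is defined by applying (6) to the differences.
\end{definition}

Here $p$ is a fixed large integer depending on $\alpha,d,\kappa$. In \cite{BOS} the bounds are tested only against $\psi=\mathcal F^{-1}(e^{-|q|^4})$. By \cite[Remark~2 and Appendix~A]{BOS}, this gives the same bounded sets of models, and equivalent distances on them.

We do \emph{not} impose Assumption~2 of \cite{BOS}. It requires $Z$ to be a limit of \emph{smooth models}, that is, of models made of H\"older functions and satisfying $\Pi^-_x=\z_\3\Pi_x^3+c\,\Pi_x+\xi$ with $c=\sum_{1\le k<(1+\alpha)^{-1}}c_k\z_\3^k$. Nor do we need the non-resonance conditions of \cite{BOS} on the homogeneities.

\subsection{Modelled Distributions and Robust Formulation}

Given $\lambda$ and functions $a=(a_\n)_{|\n|<\kappa}$, we set, for $\beta\in\cP$,
\begin{gather*}
f^\beta_x=\lambda^{\beta(\3)}\prod_\n a_\n(x)^{\beta(\n)},\qquad
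E_\beta(x,y)=f_y^\beta-\sum_{\gamma\in\cP}f_x^\gamma(\Gamma^*_{xy})^\beta_\gamma,\\
F_x=\sum_{\beta\in\cP}f_x^\beta\,\Pi_{x\beta},\qquad F^-_x=\sum_{\beta\in\cP}f_x^\beta\,\Pi^-_{x\beta}.
\end{gather*}
In the notation of \cite{BOS}, $f^\beta_x=f_x.\z^\beta$ and $a_\n=f.\z_\n$. Note that $E_0=0$ and
\begin{align}\label{reexp}
F_y-F_x=\sum_{\beta\in\cP}E_\beta(x,y)\Pi_{y\beta},\qquad
F^-_y-F^-_x=\sum_{\beta\in\cP'}E_\beta(x,y)\Pi^-_{y\beta}.
\end{align}
We use the quantities
\begin{gather*}
\|a\|=\max_\n\|a_\n\|,\qquad [a]=\max_{|\n|<\kappa}\sup_{x\ne y}\frac{|E_{\delta_\n}(x,y)|}{|y-x|^{\kappa-|\n|}},\\
\|f\|_\kappa=\max_{\beta\in\cP\setminus\{0\}}\Big(\|f^\beta\|+\sup_{x\neq y}\frac{|E_\beta(x,y)|}{|y-x|^{\kappa-|\beta|}}\Big).
\end{gather*}
If $\tilde a$ belongs to a second model, the distances $[a;\tilde a]$ and $\|f;\tilde f\|_\kappa$ are defined by replacing $f^\beta$ and $E_\beta$ with $f^\beta-\tilde f^\beta$ and $E_\beta-\tilde E_\beta$. We call $f$, or $a$, a \emph{modelled distribution} if $\|f\|_\kappa<\infty$.

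\begin{definition}[Robust formulation]\label{d:sol}
Let $\zeta\in C^{\kappa-2}$. A periodic modelled distribution is a \emph{solution} for $(Z,\lambda,\zeta)$ if there are periodic distributions $u,u^-$ such that
\begin{align}\label{vanish}
(u-F_x)*\psi_r(x)\to0,\qquad (u^--F^-_x)*\psi_r(x)\to0
\end{align}
locally uniformly in $x$ as $r\to0$, and
\begin{align}\label{pde}
Lu=P(u^-+\zeta),\qquad\fint u=0 .
\end{align}
It is an \emph{unprojected solution} if \eqref{pde} is replaced by $Lu=u^-+\zeta$.
\end{definition}

For $\zeta=0$, solutions are exactly those of \cite[Definition~4]{BOS}. The extra forcing $\zeta$ is included for the sake of Theorem~\ref{generic}.

\subsection{Main Results}

\begin{theorem}[Main Theorem]\label{main}
For every $M\ge1$ there are $\lambda_0,c,C>0$, depending only on $M,\alpha,d,\kappa,\ell$, such that the following holds whenever $\|Z\|\le M$ and $\|\zeta\|_{C^{\kappa-2}}\le M$.
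\begin{enumerate}
\item[(i)] For every $\lambda\in(-\infty,\lambda_0]$ there is a solution. For every $\lambda<0$ there is also an unprojected solution.
\item[(ii)] Let $\lambda\le0$. Every solution satisfies
\begin{align}\label{bound}
\|a_\n\|\le C(1+|\lambda|)^{\frac{1+|\n|}{2(1+\alpha)}-\frac12}\qquad(|\n|<\kappa).
\end{align}
If $\|Z_j\|\le M$, $\|Z_j-Z\|\to0$ and $f_j$ is a solution for $(Z_j,\lambda,\zeta)$, then a subsequence converges in $\|\cdot\,;\cdot\|_\kappa$ to a solution for $(Z,\lambda,\zeta)$. In particular the set of solutions is compact.
\item[(iii)] For $-\lambda_0\le\lambda\le0$ there is exactly one solution. For $0<\lambda\le\lambda_0$ there is exactly one solution with $\|a_\0\|\le c\lambda^{-1/2}$. This solution satisfies $\|f;\tilde f\|_\kappa\le C\|Z-\tilde Z\|$, where $\tilde f$ is the corresponding solution for a model with $\|\tilde Z\|\le M$. The function $a$ is the sum of a uniformly convergent power series in $\lambda\in[-\lambda_0,\lambda_0]$. If $\zeta=0$, then $\|f\|_\kappa\le C|\lambda|$.
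\end{enumerate}
\end{theorem}

Part (iii) contains \cite[Theorem~1]{BOS}: decrease $\lambda_0$ until $C\lambda_0\le M\le c\lambda_0^{-1/2}$. At large coupling, well-posedness survives in the following form.

\begin{theorem}[Generic Local Well-posedness]\label{generic}
For every model $Z$ and every $\lambda<0$ there is an open dense set of $\zeta\in C^{\kappa-2}$ with the following property. The number $n$ of solutions for $(Z,\lambda,\zeta)$ is finite and odd. For all models $\tilde Z$ near $Z$ there are exactly $n$ solutions for $(\tilde Z,\lambda,\zeta)$, and they are given by $n$ Lipschitz functions of $\tilde Z$.
\end{theorem}

\begin{proposition}[Sharpness]\label{sharp}
Let $\ell=1$ and $\zeta=0$.
\begin{enumerate}
\item[(a)] There is a smooth model with uncountably many solutions for each $\lambda<-4\pi^2$.
\item[(b)] There are a smooth model and $c'>0$ such that, for all $\lambda>0$ and $j\in\N_0$, some solution has $\|a_\0\|=c'j\lambda^{-1/2}$.
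\item[(c)] If $(1+\alpha)^{-1}$ is an integer, the exponent in \eqref{bound} for $\n=\0$ cannot be lowered.
\item[(d)] There are models that are not limits of smooth models.
\end{enumerate}
\end{proposition}

\begin{remark}
Suppose that $Z$ is a limit of smooth models. By \cite[Lemma~7]{BOS}, $C^\kappa$ solutions of the corresponding classical renormalised equations give solutions in the sense of Definition~\ref{d:sol}. By Theorem~\ref{main}(ii) and formula \eqref{dpd} below, for any $\lambda\le0$ every sequence of such classical solutions has a subsequence converging to a solution of \eqref{eq}.
\end{remark}

\section{Proof Strategies}\label{s:strat}

\subsection{Rescaling}

For $r,\tau>0$ define
\begin{equation}\label{scale}
\begin{gathered}
\hat\Pi_{x\beta}=\tau^{\nu(\beta)}r^{-|\beta|}\Pi_{rx\,\beta}(r\cdot),\qquad
\hat\Pi^-_{x\beta}=\tau^{\nu(\beta)}r^{2-|\beta|}\Pi^-_{rx\,\beta}(r\cdot),\\
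(\hat\Gamma^*_{xy})^\gamma_\beta=\tau^{\nu(\beta)-\nu(\gamma)}r^{|\gamma|-|\beta|}(\Gamma^*_{rx\,ry})^\gamma_\beta,\\
\hat\lambda=\tau^{-2}r^\theta\lambda,\qquad \hat a_\n=\tau r^{|\n|-\alpha}a_\n(r\cdot),\qquad\hat\zeta=\tau r^{2-\alpha}\zeta(r\cdot).
\end{gathered}
\end{equation}
By additivity of $|\cdot|-\alpha$ and $\nu-1$, $\hat Z$ is a model on the torus of size $\ell/r$. We have $\hat f_x^\beta=\tau^{1-\nu(\beta)}r^{|\beta|-\alpha}f^\beta_{rx}$, and $E_\beta$ transforms with the same factor. Hence $\hat F_x=\tau r^{-\alpha}F_{rx}(r\cdot)$ and $\hat F^-_x=\tau r^{2-\alpha}F^-_{rx}(r\cdot)$. So \eqref{scale} maps solutions bijectively to solutions, and likewise for unprojected solutions.

Taking $r=\ell$, we see that it suffices to prove the main results for $\ell=1$. After that we rescale only by dyadic $r\le1$. Thus \emph{from now on $\ell\in\{1,2,4,\dots\}$}. In Sections~\ref{s:strat}--\ref{s:large}, implicit constants may depend on $M,\alpha,d,\kappa$, but not on $\ell$.

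\medskip
Every monomial of $\Gamma^*\z_\n$ is populated, and so has $\nu\ge0=\nu(\delta_\n)$. By multiplicativity,
\begin{align}\label{mono}
(\Gamma^*)^\gamma_\beta\ne0\quad\Longrightarrow\quad\nu(\beta)\ge\nu(\gamma)\ \text{ and }\ \beta(\3)\ge\gamma(\3).
\end{align}
Therefore $\hat Z$ is polynomial in $\tau$. We write $Z^\tau$ for the model obtained with $r=1$. It is also defined for $\tau=0$, and $Z^0$ has no noisy components in $\Pi$ or $\Pi^-$. The size of the data is measured by
\[
\sigma\coloneqq\|Z-Z^0\|+\|\zeta\|_{C^{\kappa-2}}.
\]
If $r,\tau\le1$, rescaling increases neither norms nor distances of models. If in addition $\|Z\|,\|\zeta\|_{C^{\kappa-2}}\le M$, then
\begin{align}\label{smallnoise}
\hat\sigma\le2M\tau,\qquad\|\hat a\|\le\tau\|a\|.
\end{align}
Since $\theta>0$, we can make $\hat\sigma$ and $\hat a$ small by the choice of $\tau$, and then $\hat\lambda$ small by the choice of $r$. The price is a large torus.

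\subsection{The Small-Scale Problem}

We need three preliminary lemmas. The first provides a truncated heat kernel.

\begin{lemma}[Kernels]\label{l:ker}
There are a compactly supported $K\in L^1$ and $\rho,k\in C_c^\infty$ such that
\[
LK=\delta-\rho,\qquad\rho_{r/2}-\rho_r=r^2L(k_r),\qquad\|K*\zeta\|_{C^\kappa}\lesssim\|\zeta\|_{C^{\kappa-2}}.
\]
Every polynomial $q$ of degree less than $\kappa$ satisfies $q*\rho_r=q$ and $q*K=q*k_r=0$.
\end{lemma}

Let $\Lambda_j=4^{-j}\Z\times(2^{-j}\Z)^d$ for $j\in\N_0$, and $\Lambda_\infty=\R^{1+d}$. If $a$ is given only on $\Lambda_J$, all suprema in $\|a\|$, $[a]$ and $[a;\tilde a]$ are taken over $\Lambda_J$. We allow complex values of $\lambda$ and $a$.

\begin{lemma}[Algebraic Continuity]\label{l:alg}
Let $a,\tilde a$ be given on $\Lambda_J$, with the same $\lambda$, and let $\|Z\|,\|\tilde Z\|\le M$. Suppose that $|\lambda|,\|a\|,\|\tilde a\|,[\tilde a]\le A$. Then for $\beta\in\cP'$, $x,y\in\Lambda_J$ and $h=|y-x|$,
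\begin{gather*}
|f^\beta_x|\lesssim_A|\lambda|,\qquad|f_x^\beta-\tilde f_x^\beta|\lesssim_A|\lambda|\|a-\tilde a\|,\qquad
|\tilde E_\beta(x,y)|\lesssim_A|\lambda|h^{\kappa-|\beta|},\\
|(E_\beta-\tilde E_\beta)(x,y)|\lesssim_A|\lambda|\big(\|a-\tilde a\|+[a;\tilde a]+\|Z-\tilde Z\|\big)h^{\kappa-|\beta|}.
\end{gather*}
\end{lemma}

In particular, $a$ is a modelled distribution if and only if $\|a\|+[a]<\infty$.

Fix $\chi\in C_c^\infty$ with $\sum_{y\in\Lambda_0}\chi(\cdot-y)=1$, and put $\chi_{j,y}=\chi(2^j(\cdot-y))$. For a family $(G_y)$ of distributions let
\[
\cR_jG=\sum_{y\in\Lambda_j}\chi_{j,y}G_y .
\]
The next lemma is Hairer's reconstruction theorem \cite{Hai14,CZ}, in a form that includes finite levels.

\begin{lemma}[Reconstruction]\label{l:rec}
Let $J\le\infty$ and $s<0<\eta$. Suppose that for $x,y\in\Lambda_J$, $r\le1$ and $\|\phi\|_{(p)}\le1$,
\[
|(G_y-G_x)*\phi_r(y)|\le B\,r^s(r+|y-x|)^{\eta-s}.
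\]
If $J=\infty$, then $\cR_jG$ converges to a distribution $\cR_\infty G$. In all cases, for $x\in\Lambda_J$, finite $j\le J$ and $r=2^{-j}$,
\[
|(\cR_JG-G_x)*\phi_r(x)|+\|(\cR_JG-\cR_jG)*\phi\|\lesssim B\,r^\eta,
\]
uniformly for $\phi$ in a bounded subset of $\mathcal S$.
\end{lemma}

For a modelled distribution, \eqref{reexp} shows that the lemma applies to $F$ with $(s,\eta)=(\alpha,\kappa)$ and to $F^-$ with $(s,\eta)=(\alpha-2,\kappa-2)$. Consequently \eqref{vanish} holds if and only if $u=\cR_\infty F$ and $u^-=\cR_\infty F^-$. From now on, $u$ and $u^-$ denote these reconstructions.

\medskip
Given $w\in C^\kappa$, the \emph{small-scale problem} asks for a periodic modelled distribution with
\begin{align}\label{ssp}
u=w+K*u^- .
\end{align}

\begin{theorem}[Small Scales]\label{small}
For every $M$ there is $\varepsilon_0\in(0,1)$, independent of $\ell$, with the following property. Let $\|Z\|\le M$ and $\|Z-Z^0\|\le\varepsilon_0$. For complex $\lambda$ and $w$ with $|\lambda|,\|w\|_{C^\kappa}<\varepsilon_0$, problem \eqref{ssp} has exactly one solution with $\|a\|\le1$. It satisfies $\|a\|+[a]\le\frac12$, and it is real for real data.

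The values $a(x)$ are holomorphic in $(\lambda,w)$. So is
\[
\cN(Z,\lambda,w)\coloneqq\rho*u^-,
\]
as a bounded map into any $C^\eta$. For two sets of data with the same $\lambda$,
\begin{align}
\|a-\tilde a\|+[a;\tilde a]&\lesssim\|w-\tilde w\|_{C^\kappa}+\|Z-\tilde Z\|,\label{lip1}\\
\|\rho*(u^--\tilde u^-)\|_{C^\eta}&\lesssim_\eta|\lambda|\,\|w-\tilde w\|_{C^\kappa}+\|Z-\tilde Z\|.\label{lip2}
\end{align}
\end{theorem}

Under \eqref{ssp} we have $Lu=Lw+u^--\cN$ and $\fint u=\fint w$. Hence \eqref{pde} becomes
\[
w=L^{-1}P(\cN(Z,\lambda,w)+\zeta),
\]
a compact fixed-point problem in $C^\kappa$.

\subsection{Large Fields}

To apply degree theory to this problem we need a bound on all solutions. We call a real periodic modelled distribution \emph{admissible} if
\begin{align}\label{adm}
Lu=u^-+\zeta-m\quad\text{for a constant $m$ with}\quad m\fint u\ge0 .
\end{align}
This covers solutions and unprojected solutions, and it is invariant under \eqref{scale}.

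\begin{theorem}[Large Fields]\label{large}
Given $M$, $\varepsilon\in(0,\varepsilon_0)$ and $\delta\in(0,2^{-1-\kappa}]$, there is $\tau_*\in(0,1]$ with the following property. Let $\ell=1$ and $\|Z\|,\|\zeta\|_{C^{\kappa-2}}\le M$. Let $a$ be admissible, and suppose that either $\lambda<0$, or $\lambda>0$ and $(\lambda/\varepsilon)^{1/2}\|a_\0\|\le\tau_*$. Then
\[
A(r)\coloneqq\max_{|\n|<\kappa}\,(|\lambda|/\varepsilon)^{1/2}\,r^{1+|\n|}\|a_\n\|\le\delta
\]
for every dyadic $r\le1$ such that $\tau(r)\coloneqq(|\lambda|r^\theta/\varepsilon)^{1/2}\le\tau_*$.
\end{theorem}

Note that rescaling with the parameters $(r,\tau(r))$ gives $|\hat\lambda|=\varepsilon$ and $\|\hat a\|=A(r)$.

\section{A Stability Estimate at Every Level}\label{s:stab}

\subsection{Proof of Lemma~\ref{l:ker}}
Let $G$ be the heat kernel, so that $r^2G_r=G$. Let $K'$ be $G$ times a smooth cutoff equal to $1$ near the origin. Then $LK'=\delta-\rho'$ with $\rho'\in C_c^\infty$ and $\int\rho'=1$. By Vandermonde's determinant there are finitely many $s_i\in(0,1]$ and $c_i\in\R$ with $\sum c_i=1$ and $\sum c_is_i^j=0$ for all integers $1\le j<\kappa+2$. Put
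\[
K=\sum c_is_i^2K'_{s_i},\qquad\rho=\sum c_i\rho'_{s_i},\qquad k=K-\tfrac14K_{1/2}.
\]
Then $K=G$ near the origin, so $k$ is smooth. Also $LK=\delta-\rho$ and $Lk=\rho_{1/2}-\rho$. The choice of the $c_i$ gives the statements on polynomials. The bound on $K*\zeta$ is the classical Schauder estimate. \qed

\subsection{Proof of Algebraic Continuity}
The first two bounds hold because $f^\beta$ is a monomial containing $\lambda$. By \eqref{mono}, every term of $E_\beta$ contains $\lambda$. So for $h\ge1$ the other two bounds follow term by term from the bounds on $\Gamma^*$.

Let $h\le1$ and write $\z^\beta=\z_\3^j\z_{\n_1}\cdots\z_{\n_l}$ with $j\ge1$. Put $b_\n=\sum_{\gamma\in\cP}f_x^\gamma(\Gamma^*_{xy})^{\delta_\n}_\gamma$, so that $a_\n(y)-b_\n=E_{\delta_\n}(x,y)$. Multiplicativity of $\Gamma^*$ gives
\begin{align}\label{alg}
E_\beta(x,y)=\lambda^j\sum_{i=1}^lE_{\delta_{\n_i}}(x,y)\prod_{i'<i}a_{\n_{i'}}(y)\prod_{i'>i}b_{\n_{i'}}
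+\lambda^j\sum_{\gamma_1,\dots,\gamma_l}\prod_{i=1}^lf_x^{\gamma_i}(\Gamma^*_{xy})^{\delta_{\n_i}}_{\gamma_i}.
\end{align}
The last sum runs over $\gamma_i\in\cP$ with $|j\delta_\3+\sum_i\gamma_i|\ge\kappa$. Indeed, the first sum telescopes to $\prod a_{\n_i}(y)-\prod b_{\n_i}$, and the second collects the terms of $\prod b_{\n_i}$ that the truncation at $\kappa$ discards.

In the first sum, $|\n_i|\le|\beta|$, so $h^{\kappa-|\n_i|}\le h^{\kappa-|\beta|}$. In the second, the entries of $\Gamma^*$ contribute $h$ to the power
\[
\sum_i(|\gamma_i|-|\n_i|)=\Big|j\delta_\3+\sum_i\gamma_i\Big|-|\beta|\ge\kappa-|\beta| .
\]
This proves the bound on $\tilde E_\beta$.

Now subtract the two versions of \eqref{alg}. The factors $a_\n$, $b_\n$, $f^\gamma$ and $h^{|\n|-|\gamma|}(\Gamma^*)^{\delta_\n}_\gamma$ are bounded. They differ from their counterparts by $\lesssim_A\|a-\tilde a\|+\|Z-\tilde Z\|$. In the first sum we use
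\[
EX-\tilde E\tilde X=(E-\tilde E)X+\tilde E(X-\tilde X),
\]
so that no bound on $[a]$ is needed. The last estimate follows. \qed

\subsection{Proof of Reconstruction}
Let $r=2^{-j}$, $i\ge j$, $y\in\Lambda_i$, and let $\tilde\chi$ be $\chi_{i,y}$ or $\chi_{i,y}\chi_{i-1,y'}$. Fix $q\ge\eta-s+D+1$. Then
\[
\tilde\chi\,\phi_r(x-\cdot)=2^{-(i-j)D}(1+|y-x|/r)^{-q}\,\tilde\phi_{2^{-i}}(y-\cdot)
\]
with $\|\tilde\phi\|_{(p)}\lesssim1$. Moreover $\sum_{y\in\Lambda_i}2^{-(i-j)D}(1+|y-x|/r)^{-D-1}\lesssim1$. We apply these two facts to the identities
\begin{align*}
\cR_jG-G_x&=\sum_{y\in\Lambda_j}\chi_{j,y}(G_y-G_x),\\
\cR_iG-\cR_{i-1}G&=\sum_{y\in\Lambda_i}\sum_{y'\in\Lambda_{i-1}}\chi_{i,y}\chi_{i-1,y'}(G_y-G_{y'})\qquad(j<i\le J).
\end{align*}
In the second, each $y$ meets a bounded number of $y'$, all with $|y-y'|\lesssim2^{-i}$. Tested against $\phi_r(x-\cdot)$, the first line is $\lesssim Br^\eta$. The second is $\lesssim B2^{-i\eta}$, for any $x\in\R^{1+d}$. Since $\eta>0$, we can sum over $i>j$, which gives the convergence and the first bound. The second bound follows by using the estimate on the second line at scale $1$ and summing over $i>j$. \qed

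\subsection{The Stability Estimate}

\begin{definition}
A \emph{solution of level $\infty$} is a solution of \eqref{ssp}. For $J<\infty$, a \emph{solution of level $J$} is a periodic $a$ on $\Lambda_J$ such that, with $u^-\coloneqq\cR_JF^-$ and $u\coloneqq w+K*u^-$,
\begin{align}\label{scheme}
\partial^\n\big((u-F_x)*\rho_{2^{-J}}\big)(x)=0\qquad\text{for all }x\in\Lambda_J,\ |\n|<\kappa .
\end{align}
\end{definition}

At a finite level, $\|a\|+[a]<\infty$ holds automatically.

\begin{proposition}[Stability]\label{stab}
For every $M$ there is $\varepsilon_1\in(0,1)$ such that the following holds for all $J\le\infty$ and $|\lambda|\le\varepsilon_1$. Let $a,\tilde a$ be solutions of level $J$ for the data $(Z,w)$ and $(\tilde Z,\tilde w)$. Suppose that $\|Z\|,\|\tilde Z\|\le M$ and $\|a\|,\|\tilde a\|,[\tilde a]\le1$. Then \eqref{lip1} and \eqref{lip2} hold, uniformly in $J$. Moreover, $S_x\coloneqq(u-F_x)-(\tilde u-\tilde F_x)$ satisfies
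\begin{align}\label{lip3}
|S_x*\rho_r(x)|\lesssim\big(\|w-\tilde w\|_{C^\kappa}+\|Z-\tilde Z\|\big)r^\kappa
\end{align}
for $x\in\Lambda_J$ and dyadic $r\in[2^{-J},1]$.
\end{proposition}

\begin{proof}
Throughout, $x\in\Lambda_J$, and $r\in[2^{-J},1]$ is dyadic. We abbreviate
\[
\mathsf d=\|a-\tilde a\|+[a;\tilde a],\qquad B^-=|\lambda|\mathsf d+\|Z-\tilde Z\|,\qquad B=B^-+\|w-\tilde w\|_{C^\kappa}.
\]
These quantities are finite. We shall show that $\mathsf d\lesssim B$.

\step{1}{Reconstruction}
Let $G_x=F^-_x-\tilde F^-_x$ and $v=u^--\tilde u^-=\cR_JG$. By \eqref{reexp},
\[
G_y-G_x=\sum_{\beta\in\cP'}\Big((E_\beta-\tilde E_\beta)\Pi^-_{y\beta}+\tilde E_\beta(\Pi^-_{y\beta}-\tilde\Pi^-_{y\beta})\Big).
\]
Lemmas~\ref{l:alg} and~\ref{l:rec} give, uniformly for $\phi$ in bounded subsets of $\mathcal S$,
\begin{align}\label{s1}
|(v-G_x)*\phi_r(x)|\lesssim B^-r^{\kappa-2}.
\end{align}
Since $\Pi^-_{x\delta_\n}=0$ and $f^0=1$, Lemma~\ref{l:alg} also gives $|G_x*\phi(x)|\lesssim B^-$. Every point is at bounded distance from $\Lambda_0$. Translating $\phi$, we obtain
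\begin{align}\label{s2}
\|v*\phi\|\lesssim B^-,\qquad\text{and in particular}\qquad\|v*\rho\|_{C^\eta}\lesssim_\eta B^- .
\end{align}

\step{2}{Integration}
By Definition~\ref{d:model}(5),
\[
LS_x=L(w-\tilde w)-v*\rho+(v-G_x)+\text{a polynomial of degree}<\kappa .
\]
Lemma~\ref{l:ker} therefore yields
\[
S_x*(\rho_{r/2}-\rho_r)=(w-\tilde w)*(\rho_{r/2}-\rho_r)-r^2(v*\rho)*k_r+r^2(v-G_x)*k_r .
\]
The kernels $\rho_{1/2}-\rho$ and $k$, and their derivatives, annihilate polynomials of degree less than $\kappa$. So the first term is controlled by $\|w-\tilde w\|_{C^\kappa}$, the second by \eqref{s2} with $\eta=\kappa-2$, and the third by \eqref{s1}. For $|\n|<\kappa+2$ we get
\begin{align}\label{s3}
|\partial^\n\big(S_x*(\rho_{r/2}-\rho_r)\big)(y)|\lesssim Br^{\kappa-|\n|}\qquad\text{if }|y-x|\le r .
\end{align}

Let $|\n|<\kappa$. The quantity $\partial^\n(S_x*\rho_r)(x)$ vanishes at $r=2^{-J}$ if $J<\infty$, by \eqref{scheme}. If $J=\infty$, it tends to zero with $r$, by Lemma~\ref{l:rec}. Summing \eqref{s3} over the scales below $r$ gives
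\begin{align}\label{s4}
|\partial^\n(S_x*\rho_r)(x)|\lesssim Br^{\kappa-|\n|}\qquad(|\n|<\kappa).
\end{align}

\step{3}{The unit scale}
We write
\[
S_x=(w-\tilde w)+K*v-\sum_{|\m|<\kappa}(a_\m-\tilde a_\m)(x)(\cdot-x)^\m-H_x,
\]
where $H_x$ collects the terms of $F_x-\tilde F_x$ with $\beta\in\cP'\cup\{0\}$. By Lemma~\ref{l:alg}, $|H_x*\phi(x)|\lesssim B^-$. Apply \eqref{s2} with $\phi=K*\partial^\n\rho\in C_c^\infty$. It follows that, for $|\n|<\kappa+2$ and $|y-x|\le1$,
\begin{align}\label{s5}
\Big|\partial^\n\Big(S_x*\rho+\sum_{|\m|<\kappa}(a_\m-\tilde a_\m)(x)(\cdot-x)^\m\Big)(y)\Big|\lesssim B .
\end{align}
Taking $y=x$ and using \eqref{s4} with $r=1$, we find
\begin{align}\label{s6}
\|a-\tilde a\|\lesssim B .
\end{align}

Next we claim that, for all $|\n|<\kappa+2$,
\begin{align}\label{s7}
|\partial^\n(S_x*\rho_r)(y)|\lesssim Br^{\kappa-|\n|}\qquad\text{if }|y-x|\le r .
\end{align}
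For $|\n|>\kappa$, start from \eqref{s5} and sum \eqref{s3} over the scales above $r$. The sum is dominated by its smallest scale. For $|\n|<\kappa$, argue by downward induction on $|\n|$. The mean value theorem on the convex set $\{y:|y-x|\le r\}$ reduces \eqref{s7} to \eqref{s4} and to the cases of order $|\n|+1$ and $|\n|+2$. The case $|\n|=\kappa$ does not occur.

\step{4}{Three-point argument}
Let $x\ne y$ be in $\Lambda_J$, $h=|y-x|$ and $|\n|<\kappa$. If $h\ge1$, then \eqref{s6} and the bounds on $\Gamma^*$ give
\begin{align}\label{s8}
|(E_{\delta_\n}-\tilde E_{\delta_\n})(x,y)|\lesssim Bh^{\kappa-|\n|}.
\end{align}
If $h<1$, choose a dyadic $r\in[h,2h)$. Then $2^{-J}\le r\le1$. By \eqref{reexp},
\[
S_x-S_y=\sum_{|\m|<\kappa}(E_{\delta_\m}-\tilde E_{\delta_\m})(\cdot-y)^\m+\sum_{\beta\in\cP'}\big(E_\beta\Pi_{y\beta}-\tilde E_\beta\tilde\Pi_{y\beta}\big).
\]
Convolve with $\rho_r$, apply $\partial^\n$ and evaluate at $y$. The first sum becomes $\n!(E_{\delta_\n}-\tilde E_{\delta_\n})$. The left-hand side is $\lesssim Br^{\kappa-|\n|}$ by \eqref{s7}. So is the second sum, by Lemma~\ref{l:alg}. Hence \eqref{s8} holds again.

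We have shown that $\mathsf d\lesssim B=|\lambda|\mathsf d+\|Z-\tilde Z\|+\|w-\tilde w\|_{C^\kappa}$. For small $\varepsilon_1$ the term $|\lambda|\mathsf d$ is absorbed, which is \eqref{lip1}. Then \eqref{lip2} follows from \eqref{s2}, and \eqref{lip3} from \eqref{s4}.
\end{proof}

For the data $(Z^0,0)$, the function $\tilde a=0$ is a solution of every level. Indeed, $\tilde f^\beta$ then vanishes unless $\beta$ is a multiple of $\delta_\3$, and such $\beta$ are noisy. Hence $\tilde F$, $\tilde F^-$ and all $\tilde E_{\delta_\n}$ vanish. We compare with this \emph{trivial solution}. It follows that every solution of any level with $|\lambda|\le\varepsilon_1$ and $\|a\|\le1$ satisfies
\begin{align}\label{apriori}
\|a\|+[a]\le C_1\big(\|w\|_{C^\kappa}+\|Z-Z^0\|\big),
\end{align}
with $C_1$ depending only on $M,\alpha,d,\kappa$.

\section{Existence for the Small-Scale Problem}\label{s:exist}

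\begin{proof}[Proof of Theorem~\ref{small}]
Let $\varepsilon_0=\min\{\varepsilon_1,1/(4C_1)\}$. By \eqref{apriori}, at every level,
\begin{align}\label{gap}
\|a\|\le1\quad\Longrightarrow\quad\|a\|+[a]\le\tfrac12 .
\end{align}
Proposition~\ref{stab} thus gives uniqueness, \eqref{lip1} and \eqref{lip2}. Uniqueness and complex conjugation show that real data give real solutions. Comparison with the trivial solution bounds $\rho*u^-$ in every $C^\eta$, at every level. It remains to prove existence and holomorphy.

\step{1}{Finite levels}
For $J<\infty$, periodic functions $a$ on $\Lambda_J$ form a space $\mathbb C^N$. By periodicity, \eqref{scheme} is a system $\Phi(a)=0$ of $N$ polynomial equations, where
\[
\Phi(a)_{x,\n}=\tfrac1{\n!}\partial^\n\big((F_x-u)*\rho_{2^{-J}}\big)(x).
\]
We use Rouch\'e's theorem in several variables (see \cite[Chapter~9]{Llo}). Let $\Phi_t$, $t\in[0,1]$, be a continuous family of holomorphic maps $\mathbb C^N\to\mathbb C^N$ without zeros on the boundary of a bounded domain. Then the number of zeros of $\Phi_t$ in the domain, counted with multiplicity, is finite and independent of $t$. A zero has multiplicity one exactly when the Jacobian is invertible there.

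Let $\Phi_t$ be the system for the data $(Z^t,t\lambda,tw)$. These data satisfy the hypotheses of the theorem. By \eqref{gap}, no $\Phi_t$ vanishes on $\{\|a\|=1\}$. At $t=0$ we have $u=0$ and $F_x=\sum a_\n(x)(\cdot-x)^\n$, so $\Phi_0$ is the identity. Hence $\Phi$ has exactly one zero $a^J$ with $\|a^J\|<1$, and this zero is non-degenerate. By the implicit function theorem, $a^J$ is holomorphic in $(\lambda,w)$. So is $\cN^J\coloneqq\rho*u^{-,J}$, which is a polynomial in $\lambda$ and $a^J$ with smooth periodic coefficients.

\step{2}{Passage to the limit}
By \eqref{gap} and strict triangularity of $\Gamma^*$, there is $\eta'>0$ with $|a^J(y)-a^J(x)|\lesssim|y-x|^{\eta'}$ for $x,y\in\Lambda_J$, $|y-x|\le1$, uniformly in $J$. So every subsequence has a further subsequence which converges on $\bigcup_{j<\infty}\Lambda_j$ to a periodic H\"older function $a$. The entries of $\Gamma^*_{xy}$ indexed by $\cP$ are continuous in $(x,y)$, because $\Gamma^*_{x'y'}=\Gamma^*_{x'x}\Gamma^*_{xy}\Gamma^*_{yy'}$. Hence $\|a\|+[a]\le\frac12$, and $a$ is a modelled distribution.

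For fixed $j$ we have $\cR_jF^{-,J}\to\cR_jF^-$ along the subsequence. By Lemmas~\ref{l:alg} and~\ref{l:rec}, $\cR_JF^{-,J}-\cR_jF^{-,J}$ is $O(2^{-j(\kappa-2)})$ against any test function, uniformly in $J$. Therefore
\[
u^{-,J}\to u^-=\cR_\infty F^-,\qquad u^J\to u'\coloneqq w+K*u^-
\]
as distributions. Estimate \eqref{lip3}, applied to $a^J$ and the trivial solution, passes to the limit. It gives $|(u'-F_x)*\rho_r(x)|\lesssim r^\kappa$ for all dyadic $r\le1$ and $x\in\bigcup_{j<\infty}\Lambda_j$. By Lemma~\ref{l:rec}, $|(u'-\cR_\infty F)*\rho_r|\lesssim r^\kappa$ on this dense set, and hence everywhere. Letting $r\to0$ gives $u'=\cR_\infty F$. This is \eqref{ssp}.

\step{3}{Holomorphy}
By uniqueness, the whole sequence converges. The functions $\cN^J$ are bounded in every $C^\eta$, so they converge to $\cN$ in every $C^\eta$. A uniformly bounded, pointwise convergent sequence of holomorphic maps between open subsets of Banach spaces has a holomorphic limit; this is Vitali's theorem \cite[Chapter~III]{HP}. It applies to $\cN^J$ and to $a^J(x)$ for grid points $x$. A second application, using the continuity of $a$ in $x$, covers all $x$.
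\end{proof}

\section{The Large-Field Bound}\label{s:large}

We first recall the decomposition of $u$ observed in \cite{BOS}. Apart from $\delta_\0$, the only multi-indices with $|\beta|\le0$ are multiples of $\delta_\3$. For these, $\Pi_{x\beta}\eqqcolon\Pi_\beta$ does not depend on $x$, since $\Gamma^*$ is triangular and fixes $\z_\3$. All other terms of $F_x$ have positive homogeneity. As $a_\0$ is continuous, \eqref{vanish} gives
\begin{align}\label{dpd}
u=a_\0+\sum_{j\ge0:\ |j\delta_\3|\le0}\lambda^j\,\Pi_{j\delta_\3}.
\end{align}

\begin{lemma}\label{l:coer}
Let $\|Z\|\le M$, $\sigma\le1$ and $|\lambda|\le\varepsilon<\varepsilon_0$. Let $a$ be admissible with $\|a\|\le1$.
\begin{enumerate}
\item[(a)] The function $w\coloneqq u-K*u^-$ satisfies $\|w\|_{C^\kappa}+\|a\|+[a]\lesssim\|a_\0\|+\sigma$.
\item[(b)] For every $\delta'>0$ there is $\sigma_0>0$, depending on $\delta'$ and $\varepsilon$ but not on $\ell$, such that $\lambda=-\varepsilon$ and $\sigma\le\sigma_0$ imply $\|a_\0\|\le\delta'$.
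\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $u=\rho*u+K*Lu$, and $K$ annihilates the constant $m$. So \eqref{adm} gives $w=\rho*u+K*\zeta$. The multi-indices in \eqref{dpd} are noisy, so every derivative of $\rho*u$ is $\lesssim\|a_\0\|+\sigma$. With Lemma~\ref{l:ker}, this bounds $w$. Since $a$ solves \eqref{ssp} with this $w$, \eqref{apriori} bounds $\|a\|+[a]$.

(b) Let $\mu\le1$ be dyadic and $U=u*\rho_\mu$. By (a), $[a]\lesssim1$, so Lemmas~\ref{l:alg} and~\ref{l:rec} give
\[
U(x)=F_x*\rho_\mu(x)+O(\mu^\kappa),\qquad u^-*\rho_\mu(x)=F^-_x*\rho_\mu(x)+O(\mu^{\kappa-2}).
\]
The noisy multi-indices contribute $O(\sigma\mu^{\alpha-2})$ to both expressions. The purely polynomial ones contribute exactly $a_\0(x)$ to the first and nothing to the second. The cubic ones have homogeneity at least $2$. They contribute $O(\mu^2)$ to the first and exactly $\lambda a_\0(x)^3$ to the second. Put $\omega=\mu^{\min\{2,\kappa-2\}}+\sigma\mu^{\alpha-2}$ and suppose that $\omega\le1$. Then
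\[
\|U-a_\0\|\le C\omega,\qquad\|LU+\varepsilon U^3+m\|\le C\omega .
\]
The function $U$ is smooth and periodic. We have $LU\ge0$ at a maximum of $U$ and $LU\le0$ at a minimum. Hence
\[
\varepsilon(\max U)^3+m\le C\omega,\qquad\varepsilon(\min U)^3+m\ge-C\omega .
\]
If $m>0$, then $\max U\ge\fint u\ge0$ by \eqref{adm}, so $m\le C\omega$. If $m<0$, then in the same way $m\ge-C\omega$. Thus $|m|\le C\omega$ and $\varepsilon\|U\|^3\le2C\omega$. It remains to choose first $\mu$ and then $\sigma_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
We claim that, for $\tau_*$ small and all dyadic $r\le1$ with $\tau(r)\le\tau_*$,
\begin{align}\label{boot}
A(r)\le1\quad\Longrightarrow\quad A(r)\le\delta .
\end{align}
Rescale with $(r,\tau(r))$. Then $|\hat\lambda|=\varepsilon$, $\|\hat a\|=A(r)\le1$ and $\hat\sigma\le2M\tau_*$. If $\lambda<0$, Lemma~\ref{l:coer}(b) makes $\|\hat a_\0\|$ as small as we wish by the choice of $\tau_*$. If $\lambda>0$, then $\|\hat a_\0\|\le\tau_*$ by assumption. In both cases Lemma~\ref{l:coer}(a) gives \eqref{boot}.

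Since $a$ is bounded, $A(r)\to0$ as $r\to0$. Moreover, $A(r)\le\delta$ implies $A(2r)\le2^{1+\kappa}\delta\le1$. As $\tau(r)$ is increasing, the theorem follows from \eqref{boot} by induction over the dyadic scales, starting from a very small one.
\end{proof}

\section{Proofs of the Main Results}\label{s:proof}

\subsection{The Fixed-Point Problem}
By \eqref{lip2} there is $C_2$ such that, on the torus of size $\ell=1$,
\begin{align}\label{contr}
\|L^{-1}P(\cN(Z,\lambda,w)-\cN(\tilde Z,\lambda,\tilde w))\|_{C^\kappa}\le C_2\big(|\lambda|\|w-\tilde w\|_{C^\kappa}+\|Z-\tilde Z\|\big)
\end{align}
and $\|L^{-1}P\zeta\|_{C^\kappa}\le C_2\|\zeta\|_{C^{\kappa-2}}$. We fix the constants in the following order.
\begin{itemize}
\item $\varepsilon=\min\{\varepsilon_0/2,1/(2C_2)\}$.
\item $\delta\le\min\{\varepsilon,2^{-1-\kappa},\varepsilon/(4C_2)\}$ is so small that, in Lemma~\ref{l:coer}(a), $\|a\|\le\delta$ and $\sigma\le\delta$ imply $\|w\|_{C^\kappa}\le\varepsilon/2$.
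\item $\tau_1=\delta/(2M)$, and $\tau_*\le\tau_1$ is as in Theorem~\ref{large}.
\end{itemize}

Consider data on any of our tori with $\|Z\|\le M$, $\sigma\le\delta$ and $|\lambda|\le\varepsilon$. On $\mathcal B=\{w:\|w\|_{C^\kappa}\le\varepsilon\}$ define, for $t\in[0,1]$,
\[
\cT_t(w)=L^{-1}P\big(\cN(Z,\lambda,w)+\zeta\big)+t\fint\big(w+\cN(Z,\lambda,w)+\zeta\big).
\]
Let $w$ be a real fixed point, and put $m=\fint(\cN+\zeta)$. The associated solution of \eqref{ssp} satisfies
\[
Lu=u^-+\zeta-m,\qquad(1-t)\fint u=tm .
\]
It is therefore admissible. For $t=0$ it is a solution, and for $t=1$ an unprojected solution. It determines $w$ through \eqref{ssp}. The choice of $\delta$ and the uniqueness in Theorem~\ref{small} give two further facts.
\begin{enumerate}
\item[(F1)] If the modelled distribution associated with a real fixed point $w\in\mathcal B$ has $\|a\|\le\delta$, then $\|w\|_{C^\kappa}\le\varepsilon/2$.
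\item[(F2)] Every solution with $\|a\|\le\delta$ is associated with a fixed point of $\cT_0$ in $\mathcal B$, namely $w=u-K*u^-$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{main}}
Recall that we may assume $\ell=1$.

\step{1}{Small coupling}
Suppose first that $\sigma\le\delta$ and $|\lambda|\le\varepsilon$, with $\lambda$ possibly complex. By \eqref{contr}, $\cT_0$ is $\frac12$-Lipschitz on $\mathcal B$. Since $\cN(Z^0,\lambda,0)=0$, we also have $\|\cT_0(w)\|_{C^\kappa}\le\varepsilon/2+C_2\sigma\le3\varepsilon/4$. So $\cT_0$ has exactly one fixed point in $\mathcal B$. It is Lipschitz in $Z$ by \eqref{contr}. It is holomorphic in $|\lambda|<\varepsilon$, being a uniform limit of holomorphic iterates.

For general data we rescale with $(1,\tau_1)$ and use \eqref{smallnoise}. We obtain a solution for all real $|\lambda|\le\varepsilon\tau_1^2$, with $\|a\|+[a]\le1/(2\tau_1)$. It extends holomorphically to $|\lambda|<\varepsilon\tau_1^2$ with the same bound. By \eqref{lip1} and Lemma~\ref{l:alg}, it is Lipschitz in $Z$. Put $c=\varepsilon^{1/2}\tau_*$, and choose $\lambda_0\le\varepsilon\tau_*^2/2$ so small that $1/(2\tau_1)\le c\lambda_0^{-1/2}$. Then $a$ is given by a uniformly convergent power series on $[-\lambda_0,\lambda_0]$, and $\|a_\0\|\le c|\lambda|^{-1/2}$ there.

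For uniqueness, let $0<|\lambda|\le\lambda_0$ and take any solution; if $\lambda>0$, assume that $\|a_\0\|\le c\lambda^{-1/2}$. Theorem~\ref{large} applies with $r=1$. So after rescaling with $(1,\tau(1))$ we have $\|\hat a\|\le\delta$, $\hat\sigma\le\delta$ and $|\hat\lambda|=\varepsilon$. By (F2), $\hat a$ is associated with the unique fixed point of $\cT_0$. If $\lambda=0$, the same argument applies to any two solutions after rescaling with $(1,\tau)$ for small enough $\tau$.

Finally let $\zeta=0$. For $\lambda=0$ the solution is $a=0$, $u=\Pi_0$. Indeed, $L\Pi_0=\Pi_0^-$ by Definition~\ref{d:model}(5), and $\fint\Pi_0=0$ by letting $r\to\infty$ in (6). Schwarz's lemma, applied to $a_\n(x)$ and $E_{\delta_\n}(x,y)$, gives $\|a\|+[a]\lesssim|\lambda|$. Lemma~\ref{l:alg} then gives $\|f\|_\kappa\lesssim|\lambda|$. This proves (iii).

\step{2}{The bound}
For $-\lambda_0\le\lambda\le0$, \eqref{bound} follows from Step~1. For $\lambda<-\lambda_0$, let $r$ be the largest dyadic number in $(0,1]$ with $\tau(r)\le\tau_*$. Then $r\gtrsim|\lambda|^{-1/\theta}$, and Theorem~\ref{large} gives $\|a_\n\|\lesssim|\lambda|^{-1/2}r^{-1-|\n|}$. This is \eqref{bound}.

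\step{3}{Large coupling}
Fix $\lambda_*<0$. We follow the path in the $(\lambda,t)$-plane which runs straight from $(0,0)$ to $(\lambda_*,0)$ and then to $(\lambda_*,1)$. By \eqref{bound} and Theorem~\ref{large}, there is $B_*$ such that $\|a\|\le B_*$ for all solutions with $\lambda\in[\lambda_*,0]$ and all admissible $a$ with $\lambda=\lambda_*$. It is uniform over $\|Z\|,\|\zeta\|_{C^{\kappa-2}}\le M$. Choose $\tau\le\tau_1$ with $\tau B_*\le\delta$. Then choose a dyadic $r\le1$ with $\tau^{-2}r^\theta|\lambda_*|\le\varepsilon$. Rescale with $(r,\tau)$, and form $\cT_t$ from the rescaled data, on the real ball $\mathcal B$.

By \eqref{smallnoise} and (F1), all fixed points along the path satisfy $\|w\|_{C^\kappa}\le\varepsilon/2$. By (F2), the solutions for $(Z,\lambda,\zeta)$ with $\lambda\in[\lambda_*,0]$ correspond bijectively to the fixed points of $\cT_0$.

The map $(\lambda,t,w)\mapsto\cT_t(w)$ is continuous. Its range is relatively compact, because $L^{-1}P\cN$ is bounded in $C^{\kappa+2}$. So the Leray--Schauder degree of $\mathrm{id}-\cT_t$ on $\mathcal B$ is constant along the path \cite[Chapter~2]{Dei}. At $(0,0)$ we have $\cN=\rho*\hat\Pi^-_0$, so $\cT_0$ is a constant map. Its value corresponds to the solution from Step~1, and hence lies in the interior of $\mathcal B$. The degree is therefore $1$. Thus there are fixed points at $(\lambda_*,0)$ and at $(\lambda_*,1)$. Together with Step~1 this proves (i).

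\step{4}{Compactness}
For $\lambda=0$ the remaining claim in (ii) follows from (iii). For $\lambda=\lambda_*<0$, let $w_j\in\mathcal B$ be the fixed points corresponding to $f_j$ in Step~3. The sequence $w_j-L^{-1}P\hat\zeta$ is bounded in $C^{\kappa+2}$, so a subsequence of $(w_j)$ converges in $C^\kappa$. By \eqref{lip2}, the limit is a fixed point for $Z$. By \eqref{lip1} and Lemma~\ref{l:alg}, the corresponding modelled distributions converge. \qed

\subsection{Proof of Theorem~\ref{generic}}
Let $M>\|Z\|$ be an integer. It suffices to find a suitable open dense subset of $\{\|\zeta\|_{C^{\kappa-2}}<M\}$, and then to take the union over $M$. We rescale as in Step~3 above with $\lambda_*=\lambda$, and omit the hats. The solutions then correspond to the $w\in\mathcal B_0\coloneqq\mathcal B\cap PC^\kappa$ with
\[
\Psi_Z(w)\coloneqq Lw-P\cN(Z,\lambda,w)=P\zeta ,
\]
and all such $w$ lie in the interior of $\mathcal B_0$.

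The map $\Psi_Z$, with values in $PC^{\kappa-2}$, is smooth on a neighbourhood of $\mathcal B_0$. Its derivative is $L$ plus a compact operator, so it is Fredholm of index zero. It is proper on $\mathcal B_0$, because $\cN$ has relatively compact range. By Smale's theorem \cite{Sma}, every point in the domain of a smooth Fredholm map has a neighbourhood on which the critical values form a nowhere dense set. By properness, finitely many such neighbourhoods cover the preimage in $\mathcal B_0$ of a neighbourhood of any given value. Also by properness, the set of critical values of $\Psi_Z$ on $\mathcal B_0$ is closed. Hence the regular values form an open dense set. Since $P$ is continuous and open onto its range, the $\zeta$ for which $P\zeta$ is a regular value form an open dense set too.

For such $\zeta$ the solutions are isolated, so there are finitely many, say $w_1,\dots,w_n$. Each has Leray--Schauder index $\pm1$ \cite[Chapter~2]{Dei}. The first part of the homotopy in Step~3, carried out in $PC^\kappa$, shows that the indices sum to $1$. So $n$ is odd.

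By \eqref{lip2} and Cauchy's estimate, both $\Psi_{\tilde Z}$ and its derivative in $w$ are Lipschitz in $\tilde Z$, uniformly on $\mathcal B_0$. Hence, for $\tilde Z$ near $Z$, the map
\[
w\mapsto w-D\Psi_Z(w_i)^{-1}\big(\Psi_{\tilde Z}(w)-P\zeta\big)
\]
is a uniform contraction of a fixed small ball around $w_i$. Its fixed point is Lipschitz in $\tilde Z$, and so is the associated modelled distribution, by \eqref{lip1} and Lemma~\ref{l:alg}. By Step~4 above, there are no solutions outside these $n$ balls once $\tilde Z$ is close enough to $Z$. \qed

\section{Examples}\label{s:ex}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $\Pi_x=\sum_\n\z_\n(\cdot-x)^\n$. Let $\Gamma^*_{xy}$ be the multiplicative map which fixes $\z_\3$ and sends $\z_\n$ to $\sum_\m\binom\m\n(y-x)^{\m-\n}\z_\m$. For $b\in\R$ put
\[
\Pi^-_x=\z_\3\Pi_x^3+b\,\z_\3^k\,\Pi_x^l ,
\]
where either $l=1$ and $1\le k\le(1+\alpha)^{-1}$, or $(k,l)=(1,2)$. The components of the second term are indexed by noisy $\beta$. Each is a homogeneous polynomial in $\cdot-x$ whose degree lies in $[|\beta|-2,|\beta|]$. It follows that this is a model. It is a smooth model if $k=l=1$.

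Let $l=1$, and let $u$ be a smooth periodic function of zero average with $Lu=\lambda u^3+b\lambda^ku$. By Taylor's theorem, $a_\n=\partial^\n u/\n!$ is a modelled distribution. Its reconstructions are $u$ and $\lambda u^3+b\lambda^ku$, so it is a solution.

\medskip
(a), (c). Take $\lambda<0$ and $b=(-1)^k$. The equation $-V''=V-V^3$ has a periodic solution of zero average for each amplitude in $(0,1)$. The period depends continuously on the amplitude. It tends to $2\pi$ as the amplitude tends to $0$, and to $\infty$ as the amplitude tends to $1$. If $|\lambda|^{k/2}>2\pi$, choose $V$ with minimal period $|\lambda|^{k/2}$. Then
\[
u(x)=|\lambda|^{(k-1)/2}V(|\lambda|^{k/2}x_1)
\]
and all its translates give solutions. With $k=1$ this proves (a). As $\lambda\to-\infty$ the amplitude of $V$ tends to $1$, so $\|a_\0\|\sim|\lambda|^{(k-1)/2}$. With $k=(1+\alpha)^{-1}$ this proves (c).

\medskip
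(b). Take $b=0$ and a non-zero $1$-periodic solution $V$ of $-V''=V^3$, which has zero average by symmetry. Then $u(x)=j\lambda^{-1/2}V(jx_1)$ gives a solution for each $j\in\N_0$.

\medskip
(d). Every smooth model satisfies $\Pi^-_{x\,\delta_\3+2\delta_\0}=3\Pi_{x0}$, and this identity is preserved under limits. For $(k,l)=(1,2)$ and $b=1$, its left-hand side is $1$ and its right-hand side is $0$.
\end{proof}

\end{document}
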